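\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.35in]{geometry}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\divi}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{setting}[theorem]{Setting}
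\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of relative semiampleness]{A short proof of relative semiampleness in mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Witaszek's theorem that relative semiampleness can be tested on the characteristic zero part of a proper scheme together with its fibres of positive characteristic. We deduce it from a statement valid in every characteristic: over a Noetherian base, a line bundle is relatively semiample as soon as it is semiample on all infinitesimal thickenings of all fibres.
\end{abstract}

\maketitle

\section{Introduction}

This article gives a new proof of the main theorem of \cite{Wit24}. We first recall the theorem and its background. Readers who know these may turn to Subsection \ref{ss:lifting-intro} for the idea of the argument.

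A line bundle is \emph{semiample} when one of its positive powers is generated by global sections, and so defines a map to projective space. In a proper family, ampleness can be tested one fibre at a time, and one would like to do the same with semiampleness. This is impossible in characteristic zero. In positive characteristic, Cascini and Tanaka proved that it can be done, building on Keel's base point free theorem (\cite{Kee99}).

\begin{theorem}[{\cite[Theorem 1.1]{CT20}}] \label{thm:CT}
For a projective morphism $X \to S$ of Noetherian $\bF_p$-schemes, a line bundle on $X$ which is semiample on the fibre over each point of $S$ is semiample over $S$.
\end{theorem}

Witaszek extended this to mixed characteristic. The following is his theorem, which he states for excellent $S$.

\begin{theorem}[{cf.\ \cite[Theorem 1.2]{Wit24}}] \label{thm:main}
Let $\pi \colon X \to S$ be a proper morphism of Noetherian schemes. A line bundle $L$ on $X$ is semiample over $S$ if and only if
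\begin{enumerate}
\item $L|_{X_{\bQ}}$ is semiample over $S_{\bQ}$, and
\item $L|_{X_s}$ is semiample whenever the residue field of $s \in S$ has positive characteristic.
\end{enumerate}
\end{theorem}
\noindent The subscript $\bQ$ stands for base change along $\Spec \bQ \to \Spec \bZ$.\\

The proofs in \cite{CT20} and \cite{Wit24} treat three cases. When $X$ is normal, they use Keel's theorem, flattening, and Gabber's alteration theorem. When $L$ is numerically trivial, Cascini and Tanaka glue along conductors, whereas Witaszek proves a mixed characteristic form of the h-descent theorem of Bhatt and Scholze (\cite{BS17}). In the general case, the target of the semiample fibration is built as an algebraic space by means of quotients by finite equivalence relations (\cite{Kol12}). In mixed characteristic, both Keel's theorem and the existence of these quotients are themselves main results of the earlier paper \cite{Wit22}.

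None of these results is used below, and neither is Theorem \ref{thm:CT}. Our argument rests on the textbook facts listed at the start of Section \ref{s:prelim}. It bypasses the h-descent theorem of \cite{Wit24}, which is of independent interest and which we do not reprove.

\subsection{Lifting sections from thickenings} \label{ss:lifting-intro}

The earlier proofs remove the nilpotents at the outset. We keep them, and this leads to a statement in which the characteristic plays no role.

\begin{theorem} \label{thm:infinitesimal}
Let $\pi \colon X \to S$ be a proper morphism of Noetherian schemes. A line bundle $L$ on $X$ is semiample over $S$ if and only if its pullback to
\[
X_{s,n} := X \times_S \Spec (\cO_{S,s}/\fm_s^n)
\]
is semiample for all $s \in S$ and $n \geq 1$.
\end{theorem}
\noindent The power of $L$ which is generated on $X_{s,n}$ may depend on both $s$ and $n$. We are not aware of an earlier appearance of this criterion. Theorem \ref{thm:main} follows at once: if $s$ has characteristic zero, then $X_{s,n}$ maps to $X_{\bQ}$, and if $s$ has characteristic $p>0$, then sections lift from $X_s$ to $X_{s,n}$ after being raised to a power of $p$.

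Theorem \ref{thm:infinitesimal} is proved by Noetherian induction on the closed subschemes of $X$. The following result takes the place of all gluing and descent arguments. We write $V(t)$ for the zero scheme of a section $t$, and $X_t$ for its complement.

\begin{theorem} \label{thm:modification}
Let $X$ be proper over a Noetherian ring, let $L$ be a line bundle on $X$, and let $t \in H^0(X,L)$. Let $\mu \colon X' \to X$ be a proper morphism which is an isomorphism over $X_t$. If $\mu^*L$ is semiample and $L|_{V(t^n)}$ is semiample for all $n \geq 1$, then $L$ is semiample.
\end{theorem}

The obstructions to lifting sections from $V(t^n)$ are $t$-power torsion classes in a graded $H^1$. If one power of $t$ kills all such classes, then enough sections lift. This boundedness holds on $X'$, and it passes to $X$ because the two schemes agree away from $V(t)$.

In the induction, we choose $t$ so that $X_t$ is proper over an affine scheme $Z$, and we let $Y \subseteq X$ be the closure of a multisection of $X_t \to Z$. If $Y = X$, then the required boundedness comes from Serre vanishing. Otherwise $L|_Y$ is semiample by induction. Taking norms of its sections gives functions on $Z$, and Zariski's lemma shows that these generate a power of $L$ on a modification of $X$. Since we are free to shrink $Z$, no flattening is needed.

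Several ingredients have precedents. The closest is Birkar's version of Keel's theorem over an arbitrary field (\cite{Bir17}, following \cite{Kee99,CMM14}). His proof runs a Noetherian induction over non-reduced subschemes, stabilises the kernels of the powers of a section, and lifts sections from a thickening by Fujita vanishing. Graded cohomology modules are the main tool in the Zariski--Fujita theorem (\cite{Fuj83,Sch01}; see also \cite{GH69}), and the passage from bounded torsion to lifting is familiar from the theorem on formal functions. Applying the induction hypothesis to a multisection is a step in the numerically trivial case of \cite[Section 4]{CT20}.

\section{Preliminaries} \label{s:prelim}

Throughout, $A$ is a Noetherian ring. Let $X \to S$ be a proper morphism of Noetherian schemes. A line bundle $L$ on $X$ is \emph{semiample over $S$} if it is semiample on the preimage of every affine open subset of $S$. This can be checked on one affine cover. We call $L$ \emph{nef} if it has non-negative degree on every curve in $X \times_S \Spec k$, for every field-valued point $\Spec k \to S$. Both properties are preserved by base change and by pullback along proper maps. A line bundle which is semiample on all fibres is nef. Connected schemes are non-empty by convention.

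We use the following standard results.
\begin{itemize}
\item \emph{Extension of sections} (\cite[Lemma II.5.14]{Har77}). Let $t$ be a section of a line bundle $L$ on a Noetherian scheme $X$. If $\cG$ is coherent and $\sigma \in H^0(X_t,\cG)$, then $t^n\sigma$ extends to a global section of $\cG \otimes L^n$ for $n \gg 0$.
\item \emph{Finiteness and Serre vanishing} (\cite[III, 3.2.1]{EGA}, \cite[Proposition III.5.3]{Har77}). If $X$ is proper over $A$ and $\cG$ is coherent, then each $H^i(X,\cG)$ is a finite $A$-module. If $H$ is ample, then $H^1(X,\cG \otimes H^j)=0$ for $j \gg 0$.
\item \emph{Stein factorisation} (\cite[Tag 03H0]{Stacks}). A proper morphism of Noetherian schemes is a proper morphism with geometrically connected fibres followed by a finite one.
\item \emph{Chow's lemma} (\cite[II, 5.6.1]{EGA}). An integral proper $A$-scheme receives a proper birational morphism from an integral projective $A$-scheme.
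\item \emph{Discrete valuation rings} (\cite[II, 7.1.9 and IV, 7.8.3]{EGA}). Let $U$ be a dense open subset of a Noetherian scheme $W$ and let $w \in W$. Then there are a complete discrete valuation ring $R$ and a map $\Spec R \to W$ sending the closed point to $w$ and the generic point into $U$. An integral scheme of finite type over such a ring has finite normalisation.
\end{itemize}

\subsection{Cohomology of semiample line bundles}

Let $X$ be proper over $A$, let $L$ be a line bundle on $X$, and let $t \in H^0(X,L)$. For a coherent sheaf $\cG$, we form the $A[t]$-module
\[
H^1_*(X,\cG) := \bigoplus_{k \geq 0} H^1(X, \cG \otimes L^k).
\]
We say that it has \emph{bounded torsion} if there is $c \geq 0$ such that every element killed by a power of $t$ is killed by $t^c$. For a proper scheme over $X$, the same notation refers to the pullbacks of $L$ and $t$.

\begin{lemma} \label{lem:cone}
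Suppose that $L$ is semiample. Then
\begin{enumerate}
\item $H^1_*(X,\cO_X)$ has bounded torsion, and
\item if $H$ is an ample line bundle on $X$, then $H^1_*(X,H^j)=0$ for $j \gg 0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the affine morphism $q \colon C := \Spec_X \bigoplus_{k\geq 0} L^k \to X$, for which $H^1_*(X,\cG) = H^1(C,q^*\cG)$. Sections $s_1,\ldots,s_r$ generating some $L^m$ are functions on $C$, so they define a map $C \to \bA^r_X$. This map is finite, since locally on $X$ we have $q_*\cO_C = \cO_X[u]$ and some $s_i$ is a unit multiple of $u^m$. Hence $C$ is proper over the Noetherian ring $P = A[x_1,\ldots,x_r]$.

Now $t$ is an endomorphism of the finite $P$-module $H^1(C,\cO_C)$, so the kernels of its powers stabilise. This is (1). As $q$ is affine, $q^*H$ is ample, and (2) is Serre vanishing on $C$.
\end{proof}

\subsection{Thickenings in residue characteristic $p$}

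The next well-known lemma is our only use of positive characteristic.

\begin{lemma}[{cf.\ \cite[Subsection 1.2]{Wit22}}] \label{lem:p-powers}
Let $X_0$ be a closed subscheme of a Noetherian scheme $X$, defined by a nilpotent ideal $\cI$ which contains a prime number $p$. If a line bundle $L$ on $X$ is semiample on $X_0$, then it is semiample.
\end{lemma}
\begin{proof}
Say $\cI^n=0$. If local functions satisfy $a-b \in \cI^i$ with $i \geq 1$, then $a^p-b^p \in p\cI^i + \cI^{pi} \subseteq \cI^{i+1}$. Thus, for $\sigma \in H^0(X_0,L^m)$, the $p^n$-th powers of local lifts of $\sigma$ agree on overlaps. They glue to a section of $L^{mp^n}$ with the same zero set as $\sigma$.
\end{proof}

\subsection{Zariski's lemma} \label{ss:zariski}

Let $R$ be a complete discrete valuation ring with fraction field $K$ and uniformiser $\varpi$. Extend its valuation $v$, with $v(\varpi)=1$, to an algebraic closure $\overline K$, and let $\overline R \subseteq \overline K$ be the valuation ring.

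Let $T$ be proper over $R$ and let $t$ be a section of a line bundle $L$ on $T$. A point $y \in T(\overline K)$ extends uniquely to an $\overline R$-point. Trivialising $L$ along the latter turns $t$ into an element $t(y) \in \overline R$, well defined up to a unit. So $v(t(y))$ is well defined.

We need the following form of Zariski's lemma on vertical divisors (compare \cite[Lemma 2.17]{CT20}).

\begin{lemma} \label{lem:zariski}
Suppose that $L$ is nef, that $T_K$ is connected, and that $t$ has no zeros on $T_K$. Then $v(t(y))$ is independent of $y \in T(\overline K)$.
\end{lemma}
\begin{proof}
Two irreducible components of $T_K$ which meet have a common $\overline K$-point. By connectedness, we may therefore replace $T$ by the reduced closure of one component of $T_K$. The normalisation is finite and surjective on $\overline K$-points, so we may also assume that $T$ is normal. The domain $H^0(T,\cO_T)$ is finite over the complete ring $R$, hence local. By Stein factorisation, the closed fibre of $T$ is connected.

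Let $F_i$ be the irreducible components of the closed fibre, and write $\divi(\varpi) = \sum m_iF_i$ and $\divi(t) = \sum n_iF_i$. Choose integers $a \geq 0$ and $b>0$ with $a/b = \max_i n_i/m_i$. Then
\[
E := a \divi(\varpi) - b\divi(t)
\]
is an effective Cartier divisor in which some $F_i$ does not appear. Suppose that $E \neq 0$. By connectedness, some $F_i$ meets $\Supp E$ without being contained in it, and then the same is true of some curve $\Gamma \subseteq F_i$. This gives $0 < E \cdot \Gamma = -b\, (L \cdot \Gamma) \leq 0$, which is absurd.

Hence $E=0$. By normality, $t^b$ is $\varpi^a$ times a generator of $L^b$, and so $v(t(y)) = a/b$ for every $y$.
\end{proof}

\section{Semiampleness under modifications} \label{s:modifications}

We now prove Theorem \ref{thm:modification}, in a slightly more flexible form.

\begin{proposition} \label{prop:lifting}
Let $X$ be proper over $A$, let $L$ be a line bundle on $X$, and let $t \in H^0(X,L)$. Let $\mu \colon X' \to X$ be a proper morphism which is an isomorphism over $X_t$, and let $N$ be a line bundle on $X'$ which is trivial on $\mu^{-1}(X_t)$. Suppose that $H^1_*(X',N)$ has bounded torsion and that $L|_{V(t^n)}$ is semiample for all $n\geq 1$.

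Then $L$ is semiample.
\end{proposition}
\begin{proof}
Since $X$ is Noetherian, there is $e \geq 1$ such that the maps $t^n \colon \cO_X \to L^n$ have the same kernel $\cJ$ for all $n \geq e$. Set $\cF = \cO_X/\cJ$. Multiplication by $t$ is injective on $\cF$, and $\cF|_{X_t} = \cO_{X_t}$.

\begin{claim}
The module $H^1_*(X,\cF)$ has bounded torsion.
\end{claim}
\begin{proof}
Put $\cG = \mu_*N$. The projection formula and the Leray spectral sequence embed $H^1_*(X,\cG)$ into $H^1_*(X',N)$ as an $A[t]$-module. So its $t$-power torsion is killed by some $t^{c'}$.

The coherent sheaves $\cF$ and $\cG$ are isomorphic over $X_t$. After multiplication by powers of $t$, an isomorphism and its inverse extend to maps
\[
\alpha \colon \cF \to \cG \otimes L^a \quad \text{and} \quad \beta \colon \cG \to \cF \otimes L^b.
\]
The equality $\beta\alpha = t^{a+b}$ holds on $X_t$, and hence on $X$, as $t$ is injective on $\cF$. If $\xi \in H^1_*(X,\cF)$ is killed by a power of $t$, then so is $\alpha(\xi)$. Therefore $t^{a+b+c'}\xi = \beta(t^{c'}\alpha(\xi)) = 0$.
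\end{proof}

Let $t^c$ kill the $t$-power torsion of $H^1_*(X,\cF)$, and set $n = e+c$. Choose $k \geq n$ such that $L^k|_{V(t^n)}$ is globally generated. We have a commutative diagram with exact rows
\begin{center}
\begin{tikzcd}
0 \arrow{r} & \cF \otimes L^{k-n} \arrow{r}{t^n} \arrow{d}{t^c} & L^k \arrow{r} \arrow[equal]{d} & L^k|_{V(t^n)} \arrow{r} \arrow{d} & 0 \\
0 \arrow{r} & \cF \otimes L^{k-e} \arrow{r}{t^e} & L^k \arrow{r} & L^k|_{V(t^e)} \arrow{r} & 0.
\end{tikzcd}
\end{center}
Take $\sigma \in H^0(V(t^n),L^k)$ and let $\xi \in H^1(X,\cF \otimes L^{k-n})$ be its coboundary. The class $\xi$ maps to zero in $H^1(X,L^k)$, and so also in $H^1(X,\cF\otimes L^k)$. This says that $t^n\xi=0$, whence $t^c\xi=0$. But $t^c\xi$ is the coboundary of $\sigma|_{V(t^e)}$ for the bottom row, so $\sigma|_{V(t^e)}$ lifts to $X$.

It follows that $L^k$ has no base points on $V(t)$. On $X_t$ it is generated by $t^k$.
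\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:modification}]
By Lemma \ref{lem:cone}(1) for $X'$, Proposition \ref{prop:lifting} applies with $N = \cO_{X'}$.
\end{proof}

\section{The proof of the main theorem}

The inductive step takes place in the following situation.

\begin{setting} \label{setting}
The scheme $X$ is proper over $A$, and $L$ is a nef line bundle on $X$ which is semiample on every closed subscheme other than $X$ itself. We are given $t \in H^0(X,L)$ with $X_t \neq \emptyset$, and a proper $A$-morphism with geometrically connected fibres
\[
f \colon X_t \to Z = \Spec B,
\]
where $B$ is of finite type over $A$.
\end{setting}

We shall show that $L$ is semiample. Note that $L|_{V(t^n)}$ is semiample for all $n \geq 1$, because $X_t \neq \emptyset$.

We may replace $(L,t)$ by $(L^m,t^m)$ for any $m \geq 1$. We may also \emph{shrink $Z$} to any non-empty principal open subset $Z_b$. Indeed, $t^nf^*b$ extends to a section $t'$ of $L^n$ for some $n$, and $X_{tt'} = f^{-1}(Z_b)$. Thus $(L^{n+1},tt',Z_b)$ is again as in Setting \ref{setting}.

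\subsection{Birational case}

\begin{proposition} \label{prop:birational}
In Setting \ref{setting}, suppose that $X$ is integral and $X_t$ is affine. Then $L$ is semiample.
\end{proposition}
\begin{proof}
We may take $f$ to be the identity. Chow's lemma gives a proper birational morphism $\mu \colon X' \to X$ with $X'$ integral, and an ample line bundle $H$ on $X'$. After shrinking $Z = X_t$, the map $\mu$ is an isomorphism over $X_t$ and $H$ is trivial on $\mu^{-1}(X_t)$.

The effective Cartier divisor $D = V(\mu^*t)$ maps to $V(t)$, so $\mu^*L|_D$ is semiample. By Serre vanishing and Lemma \ref{lem:cone}(2), a high power $N$ of $H$ satisfies $H^1(X',N)=0$ and $H^1_*(D,N|_D)=0$. The exact sequences
\[
H^1(X', N \otimes \mu^*L^{k-1}) \to H^1(X', N \otimes \mu^*L^{k}) \to H^1(D, (N \otimes \mu^*L^{k})|_D)
\]
show, by induction on $k$, that $H^1_*(X',N)=0$. We conclude by Proposition \ref{prop:lifting}.
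\end{proof}

\subsection{Fibred case}

\begin{proposition} \label{prop:fibred}
In Setting \ref{setting}, the line bundle $L$ is semiample.
\end{proposition}
\begin{proof}
Shrink $Z$ so that it is irreducible. Choose a closed point of the generic fibre of $f$, and let $Y \subseteq X$ be its closure with the reduced structure. The map $Y_t \to Z_{\red}$ is proper and has finite generic fibre, so it is finite over a neighbourhood of the generic point. After shrinking $Z$ again, $Y_t$ is affine and $\cO(Y_t)$ is a free $B_{\red}$-module of finite rank $d \geq 1$.

If $Y=X$ as schemes, then Proposition \ref{prop:birational} applies. So assume that $Y \neq X$. Then $L|_Y$ is semiample, and after replacing $(L,t)$ by a power, it is generated by sections $s_1,\ldots,s_r \in H^0(Y,L|_Y)$. Put $h_j = s_j/t \in \cO(Y_t)$. For variables $u_1,\ldots,u_r$, take the norm from $\cO(Y_t)[u_1,\ldots,u_r]$ to $B_{\red}[u_1,\ldots,u_r]$ and expand it in monomials:
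\[
\Nm (u_1h_1 + \cdots + u_rh_r) = \sum_{|I|=d} \overline g_I u^I.
\]
Lift each $\overline g_I$ arbitrarily to $g_I \in B$, and regard $g_I$ as a function on $X_t$. The next claim says that, taken together, these functions have the same poles as $t^{-d}$.

\begin{claim} \label{claim:poles}
Let $R$ be a complete discrete valuation ring with valuation $v$, and let $x \colon \Spec R \to X$ send the generic point into $X_t$. Then
\[
\min_I v(g_I(x)) = -d \cdot v(t(x)).
\]
\end{claim}
\begin{proof}
We use the notation of Subsection \ref{ss:zariski}, and view $R$ as an $A$-algebra through $x$. Let $z \in Z(K)$ be the image of the generic point of $x$; it factors through $Z_{\red}$. The fibre $X_t \times_{Z} \Spec K$ over $z$ is a connected subscheme of $X \times_A K$, and it is closed because it is proper over $K$. Let $T$ be its closure in $X \times_A R$. Lemma \ref{lem:zariski} for $T$ gives $v(t(y)) = v(t(x))$ for every $\overline K$-point $y$ of $X_t$ over $z$.

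Let $y_1,\ldots,y_d$ be the $\overline K$-points of $Y_t$ over $z$, listed with multiplicity. As norms commute with base change,
\[
\sum_I g_I(x)u^I = \prod_{i=1}^d \big(u_1h_1(y_i) + \cdots + u_rh_r(y_i)\big).
\]
Each $y_i$ extends to an $\overline R$-point of $Y$, along which the $s_j$ generate $L$. Hence $\min_j v(s_j(y_i))=0$, and so
\[
\min_j v(h_j(y_i)) = -v(t(y_i)) = -v(t(x)).
\]
By Gauss's lemma, the least valuation of a coefficient is additive in products of polynomials. The claim follows.
\end{proof}

It remains to construct a modification on which $L^d$ is globally generated. Let $\cE = L^d \oplus \bigoplus_I \cO_X$, and let $\bP(\cE) \to X$ be the bundle of its rank one quotients. The surjection
\[
(t^{-d}, (g_I)_I) \colon \cE|_{X_t} \to \cO_{X_t}
\]
defines a section of $\bP(\cE)$ over $X_t$. Let $X' \subseteq \bP(\cE)$ be its scheme theoretic closure. The projection $\mu \colon X' \to X$ is proper and is an isomorphism over $X_t$, and $\mu^{-1}(X_t)$ is dense in $X'$. The tautological quotient $\mu^*\cE \to M$ has two components
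\[
\phi \colon \mu^*L^d \to M \quad \text{and} \quad \psi \colon \bigoplus_I \cO_{X'} \to M.
\]

We check that each of them is surjective. By Nakayama's lemma, it suffices to do so after pulling back along every map $x' \colon \Spec R \to X'$, where $R$ is a complete discrete valuation ring whose generic point lands in $\mu^{-1}(X_t)$. Set $x = \mu \circ x'$. The trivialisation of $M$ over $X_t$ identifies $x'^*M$ with an $R$-submodule of the fraction field of $R$. This submodule is the sum of the images of $\phi$ and $\psi$, which are $t(x)^{-d}R$ and $\sum_I g_I(x)R$. These two images coincide by Claim \ref{claim:poles}, so each of them is all of $x'^*M$.

Thus $\phi$ is an isomorphism, being a surjection of line bundles, and $\psi$ shows that $\mu^*L^d \simeq M$ is globally generated. By Theorem \ref{thm:modification}, $L$ is semiample.
\end{proof}

\subsection{General case}

\begin{proof}[Proof of Theorem \ref{thm:infinitesimal}]
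The condition is necessary, as semiampleness is preserved by base change. For the converse, we may take $S = \Spec A$. The hypothesis implies that $L$ is nef, and it is inherited by closed subschemes of $X$. By Noetherian induction, we may assume that $X \neq \emptyset$ and that $L$ is semiample on every closed subscheme other than $X$. In view of Proposition \ref{prop:fibred}, we only need to find $t$ and $f$ as in Setting \ref{setting} for some power of $L$.

Let $\eta$ be a generic point of the closed set $\pi(X)$. The Noetherian scheme $X \times_A A_{\eta}$ lies set theoretically over $\eta$, so it equals $X_{\eta,n}$ for some $n$. After replacing $L$ by a power, we may assume that $L$ is globally generated on this scheme. Global sections commute with localisation, so there are $t_0,\ldots,t_r \in H^0(X,L)$ with no common zero on the fibre $X_{\eta}$. Number them so that $t_0$ is non-zero at some point of $X_{\eta}$.

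The common zero locus of the $t_i$ has closed image in $S$, and this image misses $\eta$. Choose $a \in A$ vanishing on the image but not at $\eta$. The $t_i$ then define a proper morphism
\[
X \times_A A[1/a] \to \bP^r_{A[1/a]}.
\]
For $t = at_0$, the open set $X_t$ is non-empty and is the preimage of a standard affine chart. The Stein factorisation of the proper map $X_t \to \bA^r_{A[1/a]}$ provides $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Conditions (1) and (2) are necessary by base change. Assume that they hold, and take $s \in S$ and $n \geq 1$. If the residue field of $s$ has characteristic zero, then $\Spec (\cO_{S,s}/\fm_s^n) \to S$ factors through $S_{\bQ}$, so $L$ is semiample on $X_{s,n}$ by (1). If it has characteristic $p>0$, then the ideal of $X_s$ in $X_{s,n}$ is nilpotent and contains $p$, so $L$ is semiample on $X_{s,n}$ by (2) and Lemma \ref{lem:p-powers}. Theorem \ref{thm:infinitesimal} now shows that $L$ is semiample over $S$.
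\end{proof}

\begin{remark}
The mixed characteristic Keel theorem of \cite{Wit22}, an input in \cite{Wit24}, can now be deduced from Keel's theorem over a field. Let $L$ be nef on a projective $S$-scheme $X$, and let $\mathbb{E}(L)$ be the union of the integral closed subschemes on which $L$ is not relatively big. Suppose that $L$ is relatively semiample on $\mathbb{E}(L)$ and on $X_{\bQ}$. Taking closures of subvarieties of $X_s$ shows that $\mathbb{E}(L|_{X_s})$ maps into $\mathbb{E}(L)$. By \cite[Theorem 0.2]{Kee99}, $L|_{X_s}$ is therefore semiample for every $s$ of positive characteristic, and Theorem \ref{thm:main} shows that $L$ is semiample over $S$.
\end{remark}

\end{document}
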